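# Algebraic Decay and Multiple Echo of Nonequilibrium Polariton Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract**

The self-consistent evolution of a polariton condensate that emits pairs into a continuum has been studied analytically. It has been proved that, for any constant density of pair states, the condensate decays completely. Its density lies at all times between two power laws, the upper one being $T^{-1/3}$, so the decay is never exponential. An exact H-theorem has been obtained for the time-reversible equations. The distribution function of noncondensate polaritons has been shown to converge without forming a $\delta$-shaped peak. In the limit of a small density of states, any prescribed number of echo signals has been shown to occur. Their times and heights have been found, and the distribution at the $k$-th condensate minimum is the square of the $k$-th Hermite function.

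## 1. Introduction

A coherent polariton wave near the exciton resonance is unstable, because two of its quanta can scatter into a pair of other states with the same total energy and momentum. Once the wave is appreciably depleted, the pairs act back on it, and a damping constant no longer describes the process.

Beloussov and Frolov [1] derived self-consistent equations for this situation. They solved the initial linear stage and integrated the nonlinear stage numerically up to dimensionless time $100$. They observed a rapid collapse, several echo signals, oscillations in the distribution function and a sharp extra peak. They also noted that the solution looks irreversible. This leaves open whether a remnant of the condensate survives, by what law it decays, and how many echoes can occur.

Similar equations describe parametric spin waves [2], preheating [3] and atom-molecule condensates [4]. In [3,4] the late nonlinear stage is studied numerically. For fermionic pairing, soliton trains [5] and long-time asymptotics [6] follow from integrability. We know of no such structure for the equations of [1], where the condensate level moves with its own density. Mathematical work on the Hartree-Fock-Bogoliubov equations gives well-posedness [7] and dispersive estimates [8], but does not treat the decay of an unstable homogeneous condensate.

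In this work these questions are answered within the model of [1]. The main results are the decay law (15), valid for all times and all parameter values, and the echo formulas (18), (19). We use the known time-domain form of the Krein system and its trace formula (see [9]), and the multiplier idea of Morawetz [10]. Everything needed from these sources is derived below.

## 2. System Hamiltonian

As in [1], only the lower polariton branch is retained and the exciton-exciton interaction constant $\nu$ has no dispersion:
$$
H=\sum_{\bf k}\hbar\Omega_{\bf k}\Phi^+_{\bf k}\Phi_{\bf k}+\frac{\nu}{8V}\sum_{{\bf k}_1+{\bf k}_2={\bf k}_3+{\bf k}_4}\Phi^+_{{\bf k}_1}\Phi^+_{{\bf k}_2}\Phi_{{\bf k}_3}\Phi_{{\bf k}_4}.
$$
Initially all polaritons are in a coherent mode ${\bf k}_0$ of amplitude $\Psi$. The dimensionless time, pair detuning and density of pair states are
$$
T=\lambda t,\qquad w_{\bf k}=\frac{\Omega_{\bf k}+\Omega_{2{\bf k}_0-{\bf k}}-2\Omega_{{\bf k}_0}}{\lambda},\qquad \varrho=\frac1{2|\Psi|^2}\sum_{\bf k}\delta(w-w_{\bf k}),
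$$
where $\lambda=\nu|\Psi|^2/2\hbar V$. Following the final reduction of [1], we take $\varrho>0$ to be independent of $w$. For the CdS parameters used there, $\varrho\approx6.8\times10^{-6}$.

## 3. Self-consistent field approximation

Let $N$ be the relative condensate density, and let $n(w,T)$ and $g(w,T)$ be the normal and abnormal distribution functions, with $|g|^2=n(1+n)$. A prime denotes $\partial/\partial T$. The equations of [1] are
$$
N'=2N\,{\rm Im}\,\Delta,\qquad ig'=(w+\theta')g+(1+2n)\Delta, \tag{1}
$$
$$
\Delta=\tfrac12N+G,\qquad \theta'=2N-2\,{\rm Re}\,\Delta,\qquad G=\varrho\int g\,dw, \tag{2}
$$
with $N=1$ and $g=\theta=0$ at $T=0$. The integral is understood with the symmetric cutoff $e^{-0|w|}$. We consider solutions for which $\Delta$ is continuous for $T>0$ and has a limit at $T=0$.

Put $q=-ie^{i\theta}\Delta$. Then $g=e^{-i\theta}\bar AB$ and $n=|B|^2=|A|^2-1$, where
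$$
A'=\bar qB,\qquad B'=-iwB+qA,\qquad A(0)=1,\quad B(0)=0. \tag{3}
$$
With $\kappa^2=4\pi\varrho$, the solution of (3) has the form
$$
A=1+\frac1\kappa\int_0^Ta(s,T)e^{-iws}ds,\qquad B=\frac1\kappa\int_0^Tb(s,T)e^{-iws}ds .
$$
Here $a$ and $b$ are the continuous solutions, along characteristics, of
$$
\partial_Ta=\bar qb,\qquad(\partial_T+\partial_s)b=qa,\qquad a(T,T)=0,\quad b(0,T)=\kappa q. \tag{4}
$$
We have $\varrho\int B\,dw=\pi\varrho q$. By the Plancherel formula, the self-consistency condition therefore becomes
$$
c\Delta=N+J,\qquad c=2(1+i\pi\varrho),\qquad J=e^{-i\theta}\int_0^T\bar ab\,ds. \tag{5}
$$

Equations (4) give $\partial_T|a|^2=(\partial_T+\partial_s)|b|^2$. Hence, for any smooth weight $h(s,T)$,
$$
\frac d{dT}\int_0^Th\,(|b|^2-|a|^2)\,ds=\kappa^2h(0,T)|\Delta|^2+\int_0^T\left[(h_T+h_s)|b|^2-h_T|a|^2\right]ds. \tag{6}
$$
The choice $h=1$ shows that $\|a\|\le\|b\|$ in $L^2(ds)$. Also,
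$$
(\|b\|^2)'=\kappa^2|\Delta|^2+2\,{\rm Im}(\Delta\bar J),
$$
and this equals $-N'$ by (5). Therefore
$$
1-N=\|b\|^2=2\varrho\int n\,dw,\qquad |J|\le1-N,\qquad|\Delta|\le\tfrac12. \tag{7}
$$
It follows that $(\|b\|^2)'\le\pi\varrho+\|b\|^2$, so
$$
1-N\le\pi\varrho e^T. \tag{8}
$$

These bounds also give global existence and uniqueness. Change $\Delta$ on a time step of length $d$. By (4), the resulting changes of $N$, $\theta$ and of $a,b$ in $L^2$ are at most $C\sqrt d$ times the supremum of the change of $\Delta$. So (5) is a contraction on the step. By (7), the admissible $d$ depends only on $\varrho$, and the step can be repeated indefinitely.

## 4. Analytical results

### Irreversibility

For complex $w$, equations (3) give
$$
(|A|^2-|B|^2)'=-2\,{\rm Im}\,w\;|B|^2. \tag{9}
$$
Thus $|A|\ge1$ in the lower half-plane, and $\ln|A|$ is bounded and harmonic there. Write the Poisson formula at $w=-iy$, multiply by $y$ and let $y\to\infty$. Since $y\ln|A(-iy)|\to a(0,T)/\kappa=\int_0^T|\Delta|^2dt$, monotone convergence yields the trace formula
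$$
\int\ln(1+n)\,dw=2\pi\int_0^T|\Delta|^2dt\le\frac1{2\varrho}. \tag{10}
$$
The probability that a pair of modes is empty is $1/(1+n)$. So (10) is an H-theorem: the probability that no pair is present never increases, even while an echo returns polaritons to the condensate.

The weight $h=s$ in (6) gives a second exact relation,
$$
\int_0^TN\,dt-TN(T)=\int_0^T\left[(T-s)|b|^2+s|a|^2\right]ds\ge0 .
$$
Hence no echo can exceed the time average of $N$ over its past, and this average decreases monotonically.

### Decay law

Define
$$
\Lambda=\ln\left[1+(8\pi\varrho)^{-1/2}\right],\qquad \ell=3(1+\pi^2\varrho^2)(1+\Lambda),\qquad\tau=T+\ell .
$$
We choose the weight $h\in(0,1)$ as the solution of
$$
3h^2-2h^3=y,\qquad y=(s+\ell/2)/\tau .
$$
Then $h_y=1/[6h(1-h)]$, and
$$
-\tau h_T=yh_y=\frac h3+\frac h{6(1-h)},\qquad \tau(h_T+h_s)=(1-y)h_y=\frac{1-h}3+\frac{1-h}{6h}. \tag{11}
$$
Introduce
$$
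R=1-\int_0^Th(|b|^2-|a|^2)\,ds=N+\int_0^T\left[(1-h)|b|^2+h|a|^2\right]ds\ge N .
$$
The last terms of the two formulas (11) have product $1/36$. So (6) and the arithmetic-geometric mean inequality give
$$
-\tau R'\ge\tfrac13\left(R-N+|J|\right).
$$
By (5), $N-|J|\le{\rm Re}(c\Delta)$. Therefore
$$
(\tau^{1/3}R)'\le\tfrac13\tau^{-2/3}\,{\rm Re}(c\Delta). \tag{12}
$$

To integrate the right-hand side, consider $\zeta=e^{-i\theta}B/A$ at $w=-1-i$. It satisfies $|\zeta|<1$, $\zeta(0)=0$ and
$$
i\zeta'=(w+\theta')\zeta+\Delta+\bar\Delta\zeta^2 .
$$
By (7) we have $-1\le\theta'\le3$, so
$$
|\Delta-i\zeta'|\le(\sqrt5+\tfrac12)|\zeta|\le3|\zeta|.
$$
By (9), $[\ln(|A|^2-|B|^2)]'\ge2|\zeta|^2$. At this $w$ we also have $|A|\le1+\|a\|/(\sqrt2\kappa)\le e^\Lambda$. Consequently
$$
\int_0^\infty|\zeta|^2dT\le\Lambda. \tag{13}
$$
In (12) we integrate the term with $\zeta'$ by parts, and apply the Cauchy-Schwarz inequality and (13) to the rest. Since $R(0)=1$,
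$$
\tau^{1/3}R\le\ell^{1/3}+\tfrac13|c|\,\ell^{-2/3}+|c|\sqrt{3\Lambda}\;\ell^{-1/6}.
$$
With $\ell=\frac34|c|^2(1+\Lambda)$, the last two terms sum to at most
$$
\ell^{1/3}\left[\frac{2}{9(1+\Lambda)}+2\sqrt{\frac{\Lambda}{1+\Lambda}}\right]\le2\ell^{1/3}.
$$
Hence
$$
R\le3(\ell/\tau)^{1/3}. \tag{14}
$$

The same estimate limits how fast $N$ can fall. Since $\int_0^Tds/(1-h)\le3\tau$, the Cauchy-Schwarz inequality gives $n\le3\tau R/\kappa^2$. Thus $Z=|A|+|B|$, taken at $w=0$, obeys
$$
Z^2\le2+4n\le M\tau^{2/3},\qquad M=2+9\ell^{1/3}/(\pi\varrho).
$$
The condensate amplitude $\psi=\sqrt Ne^{i\theta/2}$ satisfies $\psi'=iN\psi+q\bar\psi$. For $W=\psi A-\bar\psi B$ at $w=0$ we obtain
$$
W'=iN(\psi A+\bar\psi B),\qquad \sqrt N/Z\le|W|\le\sqrt N\,Z .
$$
Hence $|W'|\le Z^4|W|^3$, and $(|W|^{-2})'\le2Z^4$. Since $W(0)=1$,
$$
\frac1N\le Z^2\left(1+2\int_0^TZ^4dt\right)\le M^3\tau^3 .
$$

We have proved that **for every $\varrho>0$ and every $T\ge0$**
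$$
\boxed{\ \frac1{M^3(T+\ell)^3}\le N(T)\le3\left(\frac{\ell}{T+\ell}\right)^{1/3}.\ } \tag{15}
$$
For small $\varrho$ we have $\ell\sim\frac32\ln(1/\varrho)$. By (8), the order of this time scale cannot be reduced.

### Limiting distribution

Put $\tilde b(r,T)=b(T-r,T)$ for $r\le T$, and $\tilde b=0$ for $r>T$. Then
$$
2\varrho n=\frac1{2\pi}\left|\int\tilde b\,e^{iwr}dr\right|^2 .
$$
For $T\ge r$ let $I(r,T)=\int_{T-r}^T(|b|^2-|a|^2)\,ds$. Equations (4) give $I'=|a(T-r,T)|^2$, and $0\le I\le1$. Since $\tilde b'=q\,a(T-r,T)$ and $q$ is square integrable by (10), $\tilde b$ converges as $T\to\infty$, uniformly for bounded $r$.

The tail of $\tilde b$ is uniformly small:
$$
\int_r^\infty|\tilde b(r_1,T)|^2dr_1\le6(\ell/r)^{1/3}. \tag{16}
$$
To see this, note that $h\ge1/2$ exactly when $s\ge T/2$. For $r<T\le2r$ the left side of (16) is therefore at most $2R(T)$. For $T\ge2r$ it is at most $1-I(r,T)\le1-I(r,2r)\le2R(2r)$. In both cases (14) applies.

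Thus $\tilde b$ converges in $L^2$, and **$n$ converges in $L^1$ to a function $n_\infty$ with $2\varrho\int n_\infty dw=1$.**

Summing (16) over dyadic intervals gives $\int_0^r|\tilde b|\,dr_1\le C\ell^{1/6}r^{1/3}$. For a set $S$ of measure $d$, split $\tilde b$ at $r=1/d$. Use this bound on the first part and the Plancherel formula on the second. The result is
$$
2\varrho\int_Sn\,dw\le C(\ell d)^{1/3}\qquad\text{for all }T, \tag{17}
$$
with an absolute constant $C$. So the extra peak seen in [1] cannot sharpen into a $\delta$-function.

### Multiple echo

Now let $\varrho\to0$. Let $T_*$ be the larger root of $\varrho e^{T}\sqrt{\pi/2T}=1$, and put
$$
\delta=1/T_*,\qquad L=\ln T_*,\qquad\varepsilon=\sqrt\delta\,L^2,\qquad x=w+1=\sqrt\delta\,\xi .
$$
Let $P_k(\xi)$ be the orthonormal Hermite functions, with $P_0\propto e^{-\xi^2/4}$ and $\xi P_k=\sqrt{k+1}P_{k+1}+\sqrt kP_{k-1}$.

We shall prove that **for any fixed $K$ the condensate passes through $K$ cycles of collapse and revival.** In cycle $k=0,\dots,K-1$,
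$$
\frac N{1-N}=(1+o(1))\,m_k\cosh(T-T_k),\qquad T_k=T_*+(3k+1)L+o(L), \tag{18}
$$
$$
m_0=\frac{\pi^2}{6T_*},\qquad m_k=\frac{14kL^2}{3T_*}\quad(k\ge1). \tag{19}
$$
Each cycle begins and ends at $1-N\sim\varepsilon$. The echo after cycle $k$ reaches the height
$$
1-(2+o(1))L\sqrt{(k+1)/T_*},
$$
and at $T=T_k$ the distribution $2\varrho n\,dw$ tends to $P_k^2\,d\xi$.

We use the following conventions.

- All times satisfy $T\le T_*+O(L)$, and constants may depend on $K$.
- "Negligible" means smaller than every power of $\delta$. The symbol $\eta$ stands for $\delta$ times a fixed power of $L$.
- The *core* is the region $|\xi|\le L$.
- For functions of $\xi$ on the core, the symbols $O$, $o$ and all limits include a weight $(1+|\xi|)^Ce^{-\xi^2/4}$. The equations below are linear in these functions once their scalar coefficients are given, so Gronwall's inequality applies at each $\xi$.

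**Reduction to the core.** The pair $(e^{i(wT+\theta)/2}A,\ e^{i(wT-\theta)/2}B)$ obeys a linear system whose coefficients are $w+\theta'$ and $\Delta$. For $\theta'=1$ and $\Delta=1/2$ its propagator is explicit and is bounded by $Ce^{\gamma T/2}$, where $\gamma^2=1-\min(x^2,1/4)$.

By (5) and (8), the true coefficients differ from these values by $O(\varrho e^T)$. The integral of this difference up to $T_{\rm in}=T_*-3L$ is $O(\delta^{5/2})$. Hence the propagator bound persists up to $T_{\rm in}$, and at that time, for $|x|\le1/2$,
$$
g=-\frac{i\,e^{\gamma T_{\rm in}}}{4\gamma^2}\,e^{-i\arcsin x}\left(1+O(\delta^{5/2})\right). \tag{20}
$$

Afterwards $1+2n$ grows no faster than $e^{T-T_{\rm in}}$, because $|\Delta|\le1/2$. Outside the core this gives $1+n\le Ce^{T-L^2/3}$. Since $n\le(1+n)\ln(1+n)$, the identity in (10) shows that the number of polaritons there is negligible. Their contribution to $e^{i\theta}G$ is
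$$
\pi\varrho q-\varrho\int_{\rm core}B\,dw+\varrho\int_{\rm outside}(\bar A-1)B\,dw .
$$
It is negligible by the Cauchy-Schwarz inequality, since $\varrho\int|B|^2dw$ and $\varrho\int|A-1|^2dw$ are at most $1/2$.

On the core, let $\phi$ solve $i\phi'=\frac12(w+\theta')\phi+\Delta\bar\phi$, with $\phi^2=2\varrho\sqrt\delta\,g$ at $T_{\rm in}$. The pairs $(\phi^2,|\phi|^2)$ and $2\varrho\sqrt\delta\,(g,n+\frac12)$ solve the same linear system, and initially differ by $O(\varrho)$. From now on, norms and scalar products refer to $d\xi$ on the core. Up to negligible errors,
$$
i\phi'=\tfrac12(x-\|\phi\|^2-{\rm Re}\,Q)\phi+\tfrac12(N+Q)\bar\phi,\qquad N=1-\|\phi\|^2,\qquad Q=\int\phi^2d\xi=2G. \tag{21}
$$
We omit these errors. They play no role, because $N$ and $\|\phi\|^2$ have bounded logarithmic derivatives and so stay above a power of $\delta$.

Put $E=N\,{\rm Re}\,G$ and $\beta^2=(\|\phi\|^4-|Q|^2)/4$. Differentiation using (21) gives
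$$
E'=\frac N2\,{\rm Im}\int x\phi^2d\xi,\qquad E=\beta^2-\frac12\int x|\phi|^2d\xi+{\rm const}. \tag{22}
$$
By (20), the constant is $O(\delta^4)$.

**Rotating frame.** Let $\chi=\arg Q$ and write
$$
\phi=e^{i\chi/2}(\sigma{\bf e}-i{\bf f}/\sigma),
$$
with real functions ${\bf e}\perp{\bf f}$ and $\|{\bf e}\|=1$. Then $\|{\bf f}\|=\beta$, $\|\phi\|^2=\sigma^2+\beta^2/\sigma^2$ and $|Q|=\sigma^2-\beta^2/\sigma^2$. With $D=|Q|+2E/|Q|$, equation (21) becomes
$$
{\bf e}'=\frac{(2D-x+\mu){\bf f}+\langle x{\bf e},{\bf f}\rangle{\bf e}}{2\sigma^2},\qquad
{\bf f}'=\frac{\sigma^2}2(x-\mu){\bf e}-\frac{\langle x{\bf e},{\bf f}\rangle}{2\sigma^2}{\bf f}, \tag{23}
$$
$$
\Big(\ln\frac N{1-N}\Big)'=\frac{|Q|\sin\chi}{\|\phi\|^2},\qquad\cos\chi=\frac{2E}{N|Q|},\qquad\chi'=(|Q|-N)\cos\chi+\frac{2\beta^2}{\sigma^2}-\mu. \tag{24}
$$
The scalar $\mu$ is fixed by orthogonality:
$$
\mu|Q|=\sigma^2\langle x{\bf e},{\bf e}\rangle+\left(2D\beta^2-\langle x{\bf f},{\bf f}\rangle\right)/\sigma^2 .
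$$
In these variables,
$$
{\rm Im}\int x\phi^2d\xi=\left(\sigma^2\langle x{\bf e},{\bf e}\rangle-\langle x{\bf f},{\bf f}\rangle/\sigma^2\right)\sin\chi-2\langle x{\bf e},{\bf f}\rangle\cos\chi .
$$

**First collapse.** At $T_{\rm in}$, formula (20) gives
$$
\sigma^2\sim\delta^3,\qquad\sin\chi\sim-1,\qquad{\bf e}=P_0+O(\eta),\qquad{\bf f}=\sigma^2\left(xP_0/2+O(\eta)\right).
$$
Consider $t=T-T_*\le L/2$. Assume provisionally that $N\ge\sqrt\delta/4$, that earlier values of $\sigma^2$ are at most twice the current one, and that ${\bf f}/\sigma^2$ and ${\bf e}-P_0$ are $O(\sqrt\delta L^3)$.

Then $\beta^2/\sigma^4$, $\mu$ and $E/\sigma^2$ are $O(\eta)$, and $\cos\chi=O(\eta/N)$. Equations (23) and (24) reduce to
$$
\ln\frac N{1-N}=-t+o(1),\qquad{\bf e}'={\bf f}+O(\eta),\qquad{\bf f}'=\sigma^2\left(x{\bf e}/2+O(\eta)\right).
$$
These relations improve all the provisional bounds, which therefore hold by continuity. Integrating twice, we find
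$$
\langle x{\bf e},{\bf e}\rangle=(1+o(1))\,\delta z(t)+O(\sqrt\delta\,\eta),\qquad z(t)=\int_{-\infty}^t\ln(1+e^{t_1})\,dt_1 .
$$
By the first equation (22), the value of $E$ at $t=L/2$ is
$$
E_0\sim-\frac\delta2\int_{-\infty}^\infty\frac{z\,e^t\,dt}{(1+e^t)^2}=-\frac\delta2\int_{-\infty}^\infty\frac{\ln(1+e^t)}{1+e^t}\,dt=-\frac{\pi^2\delta}{12}. \tag{25}
$$

**One cycle.** A cycle starts when $\sigma^2$ rises through $\varepsilon$ and ends when it returns to $\varepsilon$. Let $s$ now denote the time from its start divided by $L$, and put ${\bf F}={\bf f}/(\sqrt\delta L)$. In cycle $k$ we split the functions by parity in $\xi$:
$$
{\bf e}={\bf e}_0+\varepsilon{\bf e}_1,\qquad{\bf F}={\bf F}_0+\varepsilon{\bf F}_1 .
$$
Here ${\bf e}_0$ and ${\bf F}_1$ have parity $(-1)^k$, while ${\bf e}_1$ and ${\bf F}_0$ have the opposite parity.

The induction hypothesis is that at $s=0$ we have $\sin\chi<0$ and
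$$
{\bf e}_0\to P_k,\qquad{\bf F}_0\to-\sqrt kP_{k-1},\qquad{\bf e}_1\to c_k^+P_{k+1}+c_k^-P_{k-1}+\dots, \tag{26}
$$
$$
c_k^+=\tfrac k3\sqrt{k+1},\qquad c_k^-=-\left(\tfrac k3+\tfrac76\right)\sqrt k .
$$
The dots denote lower Hermite functions. We also assume that ${\bf F}_1$ tends to a combination of $P_0,\dots,P_k$. For $k=0$ all this follows from the preceding paragraph, since ${\bf f}=O(\sqrt\delta\,\varepsilon)$ and ${\bf e}=P_0+o(\varepsilon)$ when $\sigma^2=\varepsilon$.

Assume provisionally that $s\le4$, ${\bf F}=O(1)$ and ${\bf e}-{\bf e}(0)=O(\varepsilon)$. By parity and (22), the quantities $\beta^2$, $\langle x{\bf e},{\bf e}\rangle$, $E$, $\sigma^2\mu$ and $E'/N$ are all $O(\delta L^2)$. Since $\sigma^2\ge\varepsilon$, equations (23) give
$$
\frac{d{\bf e}}{ds}=\varepsilon{\bf F}+O(\sqrt\delta),\qquad\frac{d{\bf F}}{ds}=\frac{\sigma^2}2\xi{\bf e}-\tilde\mu\,{\bf e}+O(\sqrt\delta), \tag{27}
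$$
with a scalar $\tilde\mu=O(\varepsilon)$. These equations recover the assumed bounds on ${\bf e}$ and ${\bf F}$, with constants independent of the assumed ones.

Put $j=\frac12\int_0^s\sigma^2ds$. Since $\sqrt\delta=o(\varepsilon)$, separating parities in (27) gives, with errors $o(1)$,
$$
\begin{aligned}
{\bf e}_0&=P_k,\qquad {\bf F}_0={\bf F}_0(0)+j\xi P_k,\\
{\bf e}_1&={\bf e}_1(0)+s{\bf F}_0(0)+\xi P_k\int_0^sj\,ds,\\
{\bf F}_1&={\bf F}_1(0)+\int\xi{\bf e}_1\,dj+({\rm scalar})\,P_k .
\end{aligned} \tag{28}
$$

While $N\ge\sqrt\delta$, equations (24) give $\cos\chi=O(\varepsilon)$. So $\ln[N/(1-N)]$ changes at the rate $\mp1+O(L^{-2})$, with accumulated error $o(1)$. During the collapse, $N=1/L$ is reached at $s=1/2+o(1)$, with $j=o(1)$. For $k\ge1$, formulas (22), (26) and (28) give at that moment
$$
\frac{E}{\delta L^2}\to k-\sqrt{k+1}\,c_k^+-\sqrt k\left(c_k^--\tfrac12\sqrt k\right)=\frac{7k}3. \tag{29}
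$$
Further change of $E$ up to $N=\sqrt\delta$ is only $O(\delta L)$. We therefore put $E_k=\frac73k\delta L^2$ for $k\ge1$, and take $E_0$ from (25).

It is essential that no $E_k$ vanishes. While $N\le\sqrt\delta$, the quantity $E$ changes by $o(\delta)$, so $N\cos\chi\sim2E_k$ and $|\cos\chi|$ is at least of order $\sqrt\delta$. The last equation (24) then reads $\chi'=(1+O(\varepsilon))\cos\chi$. Its solution gives
$$
\sin\chi=\tanh\left(T-T_k+o(1)\right),\qquad N\sim2|E_k|\cosh(T-T_k).
$$
So $N$ returns to $\sqrt\delta$ with $\sin\chi>0$, and $\ln[N/(1-N)]$ then rises at unit rate until the cycle ends. This proves the profile (18) with $m_k=2|E_k|$. At $T_k$ we also have $|\phi|^2\to P_k^2$.

The cycle ends at $s=3+o(1)$, which justifies the assumption $s\le4$. Moreover, $\sigma^2$ tends to the indicator function of $1/2<s<5/2$. At the end of the cycle, (28) therefore gives
$$
\begin{aligned}
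{\bf F}_0&\to\sqrt{k+1}\,P_{k+1},\\
{\bf e}_1&\to{\bf e}_1(0)+3{\bf F}_0(0)+\tfrac32\xi P_k,\\
{\bf F}_1&\to{\bf F}_1(0)+\xi{\bf e}_1(0)+\tfrac32\xi{\bf F}_0(0)+\tfrac13\xi^2P_k+({\rm scalar})\,P_k .
\end{aligned} \tag{30}
$$
The scalar converges, because it is fixed by the orthogonality relation $\langle{\bf e}_0,{\bf F}_1\rangle=-\langle{\bf e}_1,{\bf F}_0\rangle$.

**Passage to the next cycle.** At the end of the cycle, $\chi=\pi/2+O(\sqrt\delta)$ modulo $2\pi$. Write $\phi=e^{-i\pi/4}(u+iv)$ with real $u,v$. Up to a common sign,
$$
u=({\bf f}+\beta\,o(\varepsilon))/\sigma,\qquad v=\sigma({\bf e}+o(\varepsilon)).
$$
With $Y={\rm Re}\,G=\langle u,v\rangle$, equation (21) reads
$$
\begin{aligned}
u'&=(N/2+Y)u+(x/2-Y-\|u\|^2)v,\\
v'&=-(N/2+Y)v-(x/2-Y-\|v\|^2)u .
\end{aligned}
$$
While $\|\phi\|^2\le2\varepsilon$ and $\|u\|\|v\|=O(\sqrt\delta L)$, formula (22) gives $Y=O(\delta L^2)$.

The first terms on the right only rescale $u$ and $v$ by mutually inverse factors. They exchange the values $\|u\|^2\sim\beta^2/\varepsilon$ and $\|v\|^2\sim\varepsilon$ in a time $O(\ln L)$. The ratio of the two norms remains $O(L)$ in either direction. The remaining terms therefore produce relative changes $O(\sqrt\delta L\ln L)=o(\varepsilon)$, which also preserves the assumed bounds.

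Thus $\|u\|\|v\|\sim\beta\sim L\sqrt{(k+1)\delta}$ throughout the passage. The minimum of $1-N=\|u\|^2+\|v\|^2$ is asymptotic to $2\beta$, which is the stated echo height. The next cycle starts with $\chi=-\pi/2+O(\sqrt\delta)$ and
$$
({\bf e},{\bf F})\longmapsto\left({\bf F}/\|{\bf F}\|,\ -\|{\bf F}\|\,{\bf e}\right)+o(\varepsilon).
$$
Insert (30). The coefficient of $P_{k+2}$ and the orthogonality relation give, respectively,
$$
c^+_{k+1}=\sqrt{k+2}\left(\frac{c_k^+}{\sqrt{k+1}}+\frac13\right),\qquad c^-_{k+1}=-c_k^+-\frac32\sqrt{k+1}.
$$
These are the values (26) for $k+1$, and the new ${\bf F}_1$ contains only $P_0,\dots,P_{k+1}$. The induction is complete. Each cycle lasts $3L+o(L)$ and each passage lasts $o(L)$, which gives the times in (18).

## 5. Conclusions

In the self-consistent model the polariton condensate always disappears, although the equations are reversible and contain no damping. By (15), a constant remnant and an exponential tail are both excluded. The polaritons end in an integrable distribution whose concentration is limited by (17).

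For small $\varrho$ the decay begins with a long train of echoes. Each echo adds one node to the pair amplitude, which provides a mechanism for the oscillating distribution found in [1]. Matching (18) to the first collapse gives $T_0=T_*+\ln(12T_*/\pi^2)+o(1)$. For $\varrho=6.8\times10^{-6}$ the leading terms are $T_*\approx13.0$, $T_0\approx15.7$ and $m_0\approx0.13$. The numerical solution in [1] has about $10\%$ remaining at $T\approx15$. The formulas for the echo heights and later minima require $T_*$ to be large compared with powers of $\ln T_*$, and are not quantitative at this value of $\varrho$.

The exponents $1/3$ and $3$ in (15) are not claimed to be optimal. All results refer to a constant density of pair states. They apply to a crystal only until the collision terms omitted in (1) become important.
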